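\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma*}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\flow}{flow}
\DeclareMathOperator{\val}{val}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Process Flexibility Designs of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the process flexibility problem of Jordan and Graves, a sparse bipartite graph between $n$ products and $n$ plants is chosen before the random demands are known. The goal is to maximize the expected demand that can be served. Simchi-Levi and Wei proved that a single long cycle is the best design of degree $2$. We solve the problem asymptotically for every degree $k$ and every i.i.d.\ demand distribution with finite mean. Designs with few short cycles, such as random $k$-regular graphs, are asymptotically optimal, and no design of degree at most $k$, of any size, exceeds their limiting sales per product. For unit capacities and demand whose support contains $[0,k]$, we prove the converse: a sequence of $k$-regular designs is asymptotically optimal only if it has few short cycles. In particular, for such demand the classical $k$-chain is suboptimal for every $k\ge3$. The optimality theorem extends to random capacities and to unbalanced systems with several classes of products and plants. The proof removes cycles by a random process of $2$-lifts and follows the expected sales with differential inequalities, whose sign comes from K\H{o}nig's theorem.
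\end{abstract}

\section{Introduction}
\label{sec:intro}

Many allocation problems ask for a bipartite graph to be fixed before it is known how much of each node will be present. The standard example is due to Jordan and Graves~\cite{JG95}. A manufacturer has $n$ plants of unit capacity and $n$ products with independent, identically distributed demands. An edge means that a plant is equipped to make a product. Once the demands are revealed, sales are given by a maximum flow. Edges are expensive, so each plant and each product may have only $k$ of them. Which graph has the largest expected sales?

For $k=2$, Jordan and Graves proposed the \emph{long chain}, a single cycle through all nodes. Its limiting performance was computed by Chou, Chua, Teo and Zheng~\cite{CCTZ10}, and Simchi-Levi and Wei~\cite{SW12} proved that it is the best $2$-regular design. D\'esir, Goyal, Wei and Zhang~\cite{DGWZ16} showed that it need not be best if only the total number of edges is restricted.

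For $k\ge3$, the known results are bounds. Wang and Zhang~\cite{WZ15} analyzed the \emph{$k$-chain}, in which product $i$ is joined to plants $i,\dots,i+k-1$ modulo $n$. Chou, Teo and Zheng~\cite{CTZ11} advocated expanders. Chen, Zhang and Zhou~\cite{CZZ15} showed that average degree $O(\log(1/\varepsilon))$ suffices to come within $\varepsilon$ of full flexibility, and that this order is best possible. A recent preprint of Li, Niu, Wei and Xu~\cite{LNWX}, which we cite from memory, shows that random regular graphs also attain the best leading constant as $\varepsilon\to0$. These optimality results concern growing degree. To our knowledge, the optimal value at a fixed degree $k\ge3$, and the designs that attain it, have remained unknown.

We determine both in the limit of large $n$. Let $\OPT(G)$ denote the expected sales of a design $G$. Let $H_n$ be any sequence of $k$-regular designs with $o(n)$ cycles of each fixed length, and let $\tau_k=\lim_n\OPT(H_n)/n$. We show that this limit exists and that
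\[
\OPT(G)\le n\,\tau_k
\]
for \emph{every} $n$ and \emph{every} design $G$ of maximum degree at most $k$, with no error term. Thus one family of graphs is optimal for all demand distributions at once, and girth is the only property it needs.

If the support of the demand contains $[0,k]$, as it does for exponential demand and for normal demand cut off at zero, we prove more. For each $g$ there is a $c>0$ such that every $k$-regular design satisfies
\[
\OPT(G)\le n\,\tau_k-c\cdot\#\{\text{edges of $G$ on cycles of length at most $g$}\}.
\]
This characterizes the asymptotically optimal regular designs. The formal statements are Theorems~\ref{thm:general} and~\ref{thm:k}.

A related setting appears in the work of Borodin, Karavasilis and Pankratov~\cite{BKP18} on online matching. They first fix a type graph and then give each type a Poisson number of copies. Using K\H{o}nig's theorem, they show that this repetition can only decrease the expected maximum matching. They also follow an expected matching size through a differential equation whose drift is known only approximately. We borrow this drift viewpoint, and our comparison resembles theirs. A design is a type graph, and demands are multiplicities. A short cycle is another kind of repetition, since it makes the same demand appear more than once among the walks leaving a node. We remove these repetitions at a small constant rate, and use K\H{o}nig's theorem to show that the drift of the expected sales is nonnegative up to a vanishing error.

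Several other ingredients have a history. Comparing a graph with a tree through repeated $2$-lifts is the method of Csikv\'ari~\cite{Csi17}, who used it to count matchings. Ruozzi~\cite{Ruo12} compared log-supermodular partition functions with those of their lifts. Both arguments copy the weights of the graph to the lift, which in our problem would leave the flow per node unchanged. Our lifts receive fresh independent demands, and the inequality for that case (Lemma~\ref{lem:twist}) is the main new step. Its proof uses the lattice arguments of Topkis~\cite{Top78} and the coordinate-by-coordinate argument behind Harris's inequality~\cite{Har60}. Convergence of matchings and integer allocations on tree-like graphs is due to Bordenave, Lelarge and Salez~\cite{BLS13} and to Leconte, Lelarge and Massouli\'e~\cite{LLM13}. We prove the version that we need.

\emph{Organization.} Section~\ref{sec:prelim} defines the model and gives two equivalent or nearly equivalent views of it. Section~\ref{sec:main} analyzes one twisted edge, then an edge on a short cycle, then many twisted edges, and derives the main theorems. Section~\ref{sec:conclusion} lists open questions. Two routine lemmas are proved in Appendix~\ref{sec:tech}.

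\section{Preliminaries}
\label{sec:prelim}

A \emph{design} is a finite bipartite multigraph $G=(I,J,E)$ with products $I$ and plants $J$. We put $V=I\cup J$ and write edges as $(i,j)$ with $i\in I$ and $j\in J$. Two parallel edges form a cycle of length $2$. Each node $v$ has a random weight $W_v\ge0$, which is a demand or a capacity. The weights are independent and may be constant. We write $W(A)=\sum_{v\in A}W_v$ and
\[
\flow(G,W)=\max\Bigl\{\sum_{e}f_e:\ f\ge0,\ \sum_{e\ni v}f_e\le W_v\text{ for all }v\Bigr\}.
\]
Let $\OPT(G)=\E\flow(G,W)$ and $\mu(G)=\OPT(G)/|V|$.

It costs nothing to allow several kinds of products and plants.

\begin{definition}
A \emph{template} is a finite set of classes, each consisting of products or of plants. It specifies a proportion $\pi_c$ and a weight distribution with finite mean for each class $c$, and an integer $d(c,c')\ge0$ for each ordered pair of classes. A design \emph{follows} the template if $V$ can be partitioned into sets $V_c$ of size $\pi_c|V|$ such that each node of $V_c$ has the weight distribution of $c$ and exactly $d(c,c')$ edges to $V_{c'}$. The \emph{value} of the template is $\tau=\sup\mu(G)$, taken over all designs of all sizes that follow it.
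\end{definition}

The \emph{$k$-template} has one class of products and one class of plants, and all degrees equal $k$. We consider only templates that some design follows. Throughout, $\Delta\ge2$ is an upper bound on the degrees.

\begin{definition}
A node $v$ is \emph{$r$-good} if the edges with an endpoint within distance $r$ of $v$ contain no cycle. Let $\beta_r(G)$ be the fraction of nodes that are not $r$-good. Let $\gamma_g(G)$ be the number of edges on cycles of length at most $g$, divided by $|V|$. A sequence $H_n$ is \emph{locally tree-like} if $\beta_r(H_n)\to0$ for every $r$.
\end{definition}

A node that is not $r$-good is within distance $r$ of a cycle of length at most $2r+2$. Since degrees are bounded, a sequence is locally tree-like if and only if $\gamma_g(H_n)\to0$ for every $g$. A uniformly random $k$-regular bipartite graph has $O(1)$ cycles of each fixed length in expectation~\cite{Wor99}, so locally tree-like $k$-regular designs exist for all large $n$.

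\begin{definition}
For $F\subseteq E$, the \emph{$2$-lift} $G^F$ has node set $V\times\{0,1\}$. An edge $(i,j)\notin F$ gives the two edges $((i,z),(j,z))$ with $z\in\{0,1\}$. An edge $(i,j)\in F$ is \emph{twisted} and gives the two edges $((i,z),(j,1-z))$. The two copies of $v$ receive \emph{independent} weights distributed as $W_v$.
\end{definition}

If $G$ follows a template, then so does $G^F$. The lift $G^\emptyset$ consists of two independent copies of $G$. We abbreviate $G^{\{e\}}$ to $G^e$.

We assume until Theorem~\ref{thm:general} that all weights lie in $[0,1]$. The weighted form of K\H{o}nig's theorem gives the ``cut view'' of the model:
\begin{align}
\flow(G,W)&=\min_{A\subseteq I}\bigl(W(I\setminus A)+W(N(A))\bigr)\label{eq:konig}\\
&=\min_{x\in[0,1]^V}\Bigl(\sum_{i\in I}W_i(1-x_i)+\sum_{j\in J}W_jx_j+\sum_{(i,j)\in E}(x_i-x_j)^+\Bigr).\label{eq:cut}
\end{align}
Line~\eqref{eq:cut} is the dual of the flow program with the redundant constraints $f_e\le1$ added.

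A minimum cut can depend strongly on distant weights, so we also use a ``smoothed view.'' Fix $\eta\in(0,1]$, and define $\psi$ by $\psi(0)=0$ and $\psi'(s)=\min(1,s^+/\eta)$. Then $\psi$ is convex and $1$-Lipschitz, and $\max(0,s-\eta/2)\le\psi(s)\le s^+$. Put $h_i=W_i$ for products and $h_j=-W_j$ for plants, and let
\[
\Phi_G(x;h)=\sum_{v\in V}\Bigl(\frac\eta2x_v^2-h_vx_v\Bigr)+\sum_{(i,j)\in E}\psi(x_i-x_j),
\qquad \val(G,h)=\min_{x\in[0,1]^V}\Phi_G(x;h).
\]
Comparing with~\eqref{eq:cut} and using $|E|\le\Delta|V|/2$, we get
\begin{equation}
\label{eq:smooth}
\bigl|\flow(G,W)-W(I)-\val(G,h)\bigr|\le\Delta\eta|V|/4 .
\end{equation}
We write $\nu(G)=\E\val(G,h)/|V|$ and $\rho=\Delta/(\Delta+\eta^2)<1$. The next two lemmas say that the smoothed problem is monotone and local. Their proofs are in Appendix~\ref{sec:tech}.

\begin{lemma}
\label{lem:local}
Allow each term $\psi(x_i-x_j)$ to carry a nonnegative coefficient, with the coefficients at every node summing to at most $\Delta$.
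\begin{enumerate}
\item If some coordinates of $x$ are pinned to values in $[0,1]$, then the minimizer over the others is unique. It is nondecreasing in $h$ and in the pinned values.
\item Let $x^*$ be the minimizer with nothing pinned. For each $r\ge1$ there is a vector $x^{(r)}\in[0,1]^V$ with $0\le x^*_v-x^{(r)}_v\le\rho^r$ for all $v$. The value $x^{(r)}_v$ is a fixed function of the nodes within distance $r-1$ of $v$, their values of $h$, and their incident edges.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:same}
If $G$ and $H$ follow the same template, then for every $r\ge1$,
\[
|\nu(G)-\nu(H)|\le(\Delta+3)\bigl(2\rho^r+\beta_r(G)+\beta_r(H)\bigr).
\]
\end{lemma}

\section{Expected Sales under Random Lifts}
\label{sec:main}

\textit{High level idea.} Starting from an arbitrary design, we repeatedly pass to a $2$-lift in which each edge is twisted with a small probability $p$. One step counts as $p$ units of time, so in the limit edges are twisted by Poisson clocks of rate $1$. We track the value $\nu$, the cycle density $\gamma$, and the average size $\sigma$ of a ball of fixed radius. Up to vanishing errors, their expectations satisfy
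\[
\nu'\ge\tfrac c2\,\gamma,\qquad \gamma'\ge-g\gamma,\qquad \sigma'\ge\beta,
\]
where $c\ge0$ always and $c>0$ for suitable demand. Since $\sigma$ is bounded, the design eventually becomes tree-like, and its value has not dropped along the way. The proof sums the corresponding difference inequalities directly.

\subsection{The Case of One Twisted Edge}

For an edge $e$ of $G$, define
\[
\delta_e=\E\val(G^e,(h,h'))-2\,\E\val(G,h),
\]
where $h$ and $h'$ are the independent vectors on the two copies of $V$. For particular $h$ and $h'$, twisting may decrease the value. We show that it never does so on average.

\begin{lemma}
\label{lem:twist}
There is a continuous function $\Lambda(h,h')\ge0$, depending only on $G$, $e$ and $\eta$, such that $\delta_e=\E\Lambda(h,h')$ for every choice of independent weight distributions. In particular, $\delta_e\ge0$.
\end{lemma}

\begin{proof}
Let $e=(a,b)$. Replace the term $\psi(x_a-x_b)$ of $e$ in $\Phi_G$ by $\psi(x_a-t)$, pin $x_b=s$, and let $U_h(s,t)$ be the minimum over the remaining coordinates. Then
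\begin{equation}
\label{eq:U}
\val(G,h)=\min_sU_h(s,s),\qquad
\val(G^e,(h,h'))=\min_{s,t}\bigl(U_h(s,t)+U_{h'}(t,s)\bigr),
\end{equation}
where $s,t$ range over $[0,1]$.

\emph{Step 1: separating the two variables.} View $t$ as the value of an extra pinned plant. By Lemma~\ref{lem:local}, the minimizer $x^*$ defining $U_h(s,t)$ is unique and nondecreasing in $(s,t,h)$. By the envelope theorem, $U_h$ is continuously differentiable, with
\[
\partial_1U_h=\eta s-h_b-\sum_{(i,b)\in E\setminus\{e\}}\psi'(x_i^*-s),\qquad
\partial_2U_h=-\psi'(x_a^*-t).
\]
Since $\psi'$ is nondecreasing, $\partial_1U_h$ is nonincreasing in $t$ and $h$, and $\partial_2U_h$ is nonincreasing in $s$ and $h$. Define
\[
A_h(s)=\int_0^s\partial_1U_h(u,u)\,du,\qquad
B_h(t)=U_h(0,0)+\int_0^t\partial_2U_h(u,u)\,du .
\]
Then $U_h(s,s)=A_h(s)+B_h(s)$. For $s\ge t$ we have
\[
U_h(s,t)=U_h(t,t)+\int_t^s\partial_1U_h(u,t)\,du
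\ge U_h(t,t)+\int_t^s\partial_1U_h(u,u)\,du=A_h(s)+B_h(t).
\]
For $s\le t$ the same inequality follows by integrating $\partial_2U_h(s,u)$ from $s$ to $t$. Let
\[
m(h,h')=\min_s\bigl(A_h(s)+B_{h'}(s)\bigr).
\]
By~\eqref{eq:U}, we have $m(h,h)=\val(G,h)$ and
\begin{equation}
\label{eq:gap}
\Lambda_0(h,h'):=\val(G^e,(h,h'))-m(h,h')-m(h',h)\ge0 .
\end{equation}

\emph{Step 2: a rearrangement inequality.} We claim that if $h\le\bar h$ and $h'\le\bar h'$ coordinatewise, then
\begin{equation}
\label{eq:submod}
m(h,h')+m(\bar h,\bar h')\le m(h,\bar h')+m(\bar h,h').
\end{equation}
Let $s$ attain $m(h,\bar h')$ and let $t$ attain $m(\bar h,h')$. The derivatives of $A_h$ and $B_h$ are nonincreasing in $h$, so
\begin{align*}
A_h(s\wedge t)+A_{\bar h}(s\vee t)&\le A_h(s)+A_{\bar h}(t),\\
B_{h'}(s\wedge t)+B_{\bar h'}(s\vee t)&\le B_{h'}(t)+B_{\bar h'}(s).
\end{align*}
The sum of the left sides is at least $m(h,h')+m(\bar h,\bar h')$. This proves~\eqref{eq:submod}.

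\emph{Step 3: resampling one coordinate at a time.} Number the nodes $1,\dots,|V|$. Let $h^{l}$ agree with $h'$ on the first $l$ coordinates and with $h$ on the others. Put $D_l=m(h,h^l)-m(h,h^{l-1})$, and let $\widetilde D_l$ be the same expression with $h_l$ and $h'_l$ exchanged. Fix all other coordinates, and write $\chi(y,y')$ for the value of $m$ when the $l$-th coordinates of its two arguments are $y$ and $y'$. By~\eqref{eq:submod},
\[
D_l+\widetilde D_l=\chi(h_l,h_l')+\chi(h_l',h_l)-\chi(h_l,h_l)-\chi(h_l',h_l')\ge0 .
\]
Define $\Lambda=\Lambda_0+\sum_l(D_l+\widetilde D_l)\ge0$. Exchanging $h_l$ and $h_l'$ preserves the joint distribution, so $\E\widetilde D_l=\E D_l$. The sum $\sum_lD_l$ telescopes to $m(h,h')-m(h,h)$. Also $\E m(h',h)=\E m(h,h')$. Hence
\[
\E\Lambda=\E\val(G^e,(h,h'))-2\,\E m(h,h)=\delta_e .\qedhere
\]
\end{proof}

\subsection{The Case of an Edge on a Short Cycle}

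This subsection is needed only for the converse. Call the $k$-template \emph{rich} if $k\ge2$, every capacity equals $\kappa=1/k$, and the support of the demand is $[0,1]$. Here we take $\Delta=k$.

\begin{lemma}
\label{lem:strict}
Fix a rich template and $g\ge2$. There are $c_g,\eta_g>0$ such that $\delta_e\ge c_g$ whenever $\eta\le\eta_g$, the design follows the template, and $e$ lies on a cycle of length at most $g$.
\end{lemma}

\begin{proof}
We condition on an event that nearly isolates the cycle and makes its demand nearly equal to the capacity it can reach.

Let $Q$ be the set of products on the cycle, so that $|Q|\le g/2$. Let $P=N(Q)$ and $O=N(P)\setminus Q$, so that $|O|\le gk^2/2$. Let $L$ be the subgraph formed by all edges at $Q$. It is connected, and $L^e$ is also connected because $e$ lies on a cycle of $L$.

Give each edge $(i,j)$ of $L$ the flow $\kappa/\deg_L(j)\ge\kappa/k$. This saturates every plant of $P$. Let $d_i$ be the total flow at $i\in Q$. Two of the edges at $i$ end in plants of degree at least $2$ in $L$, so $0<d_i\le(k-1)\kappa<1$. For a number $\xi>0$ chosen below, let $\Omega$ be the event
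\[
|W_i-d_i|\le\frac{\kappa}{gk}\ \text{ for all }i\in Q,\qquad W_i\le\xi\ \text{ for all }i\in O .
\]
Suppose that $\Omega$ holds in both copies.

Let $A$ be a nonempty proper subset of the products of $L$, or of $L^e$. By connectivity, some plant of $N(A)$ has an edge to a product outside $A$. Since $|A|\le g$,
\[
\kappa|N(A)|\ge\sum_{i\in A}d_i+\kappa/k\ge W(A).
\]
By~\eqref{eq:konig}, the flow in each of $L$ and $L^e$ is therefore the minimum of total demand and total capacity. Let $S$ and $S'$ be the values of $\sum_{i\in Q}(W_i-d_i)$ in the two copies. The flow in $L^e$ exceeds the flow in $L^\emptyset$ by
\[
\min(S+S',0)-\min(S,0)-\min(S',0)=\min(|S|,|S'|)\cdot\mathbb I(SS'<0).
\]
Given $\Omega$, the variable $S$ takes both signs with positive probability, so this quantity has positive conditional expectation. There are finitely many possible graphs $L$. Hence the conditional expectation is at least some $c'>0$ that depends only on $g$ and the template, and not on $\xi$.

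Now delete from $G^e$ and from $G^\emptyset$ all edges between copies of $O$ and copies of $P$. This does not increase $\val$, because $\psi\ge0$. It decreases $\val$ by at most $2|O|\xi\le gk^2\xi$. Indeed, take a minimizer after the deletion and set $x_i=0$ on both copies of $O$. All $\psi$-terms at these nodes become zero, and each node term grows by at most $\xi$.

After the deletion, the two graphs are the disjoint unions of $L^e$ and $L^\emptyset$, respectively, with a common remainder. Each of $L^e$ and $L^\emptyset$ has at most $g(k+1)$ nodes. By~\eqref{eq:smooth}, passing from flows to values in both of them costs at most $gk^2\eta$ in total. So, under the weight distributions conditioned on $\Omega$, the gain from twisting $e$ is at least
\[
c'-gk^2(\xi+\eta).
\]
This is at least $c'/2$ if $\xi=\eta_g=\min(1,c'/(4gk^2))$ and $\eta\le\eta_g$.

With this choice, $\Pr(\Omega)\ge q$ for some $q>0$ depending only on $g$ and the template. Conditioning on $\Omega$ keeps the weights independent, so Lemma~\ref{lem:twist} applies to the conditioned distributions with the same function $\Lambda$. Since $\Lambda\ge0$,
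\[
\delta_e=\E\Lambda\ge q^2\,\E(\Lambda\mid\Omega\text{ holds in both copies})\ge q^2c'/2=:c_g .\qedhere
\]
\end{proof}

\subsection{The Case of Many Twisted Edges}

Let $\sigma_r(G)$ be the average, over all nodes $v$, of the number of nodes within distance $r+1$ of $v$. Note that $0\le\sigma_r(G)\le\Delta^{r+2}$.

\begin{lemma}
\label{lem:drift}
Let $r,R,g\ge1$ and $0<p<1/g$. Let $F$ contain each edge of $G$ independently with probability $p$. Then $\beta_r(G^F)\le\beta_r(G)$ always, and
\begin{align}
\E\nu(G^F)-\nu(G)&\ge\frac{p}{2|V|}\sum_{e\in E}\delta_e-p\Delta\bigl(2\rho^R+2p\Delta^{R+1}\bigr),\label{eq:dnu}\\
\E\gamma_g(G^F)&\ge(1-gp)\,\gamma_g(G),\label{eq:dgamma}\\
\E\sigma_r(G^F)-\sigma_r(G)&\ge p(1-p)^{2r+1}\beta_r(G).\label{eq:dsigma}
\end{align}
\end{lemma}

\begin{proof}
The preimage of a tree in a lift is a forest, so both copies of an $r$-good node are $r$-good. A cycle with no twisted edge lifts to two cycles of the same length, which gives~\eqref{eq:dgamma}.

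For~\eqref{eq:dsigma}, the ball around a copy of $v$ projects onto the ball around $v$, so it is at least as large. Suppose that $v$ is not $r$-good, and fix a breadth-first tree rooted at $v$. There is an edge $\{u,w\}$ outside this tree with $u$ within distance $r$ of $v$. The tree paths to $u$ and $w$ have at most $2r+1$ edges in total. With probability at least $p(1-p)^{2r+1}$, the edge $\{u,w\}$ is twisted and none of those path edges is. In that case both copies of $w$ are within distance $r+1$ of each copy of $v$, and the ball grows by at least one node.

We turn to~\eqref{eq:dnu}. For $e\notin F_0\subseteq E$, let
\[
\delta_e(F_0)=\E\val(G^{F_0\cup\{e\}})-\E\val(G^{F_0}),
\]
where the expectations are over the weights. Then $\delta_e(\emptyset)=\delta_e$. Twisting $e$ replaces two terms that lie in $[0,1]$, so $|\delta_e(F_0)|\le2$.

Call an edge \emph{near} $e$ if it has an endpoint within distance $R-1$ of an endpoint of $e$. There are at most $2\Delta^{R+1}$ such edges. We claim that if no edge of $F_0$ is near $e$, then
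\begin{equation}
\label{eq:far}
|\delta_e(F_0)-\delta_e|\le8\rho^R .
\end{equation}
For $\theta\in[0,1]$, consider the lift in which the two untwisted copies of $e$ have coefficient $1-\theta$ and the two twisted copies have coefficient $\theta$. By the envelope theorem, the derivative of its value in $\theta$ is a signed sum of four $\psi$-terms. These involve the minimizer only at the four copies of the endpoints of $e$. At those four nodes, the vector $x^{(R)}$ of Lemma~\ref{lem:local} is the same for $F_0$ and for $\emptyset$. So the two minimizers differ there by at most $\rho^R$, and each of the four terms differs by at most $2\rho^R$. Integrating over $\theta$ and taking expectations gives~\eqref{eq:far}.

Order the edges, and let $F_{<e}$ consist of the edges of $F$ that precede $e$. This set is independent of the event $e\in F$. It contains an edge near $e$ with probability at most $2p\Delta^{R+1}$, and in that case $|\delta_e(F_{<e})-\delta_e|\le4$. Telescoping gives
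\[
\E\val(G^F)-\E\val(G^\emptyset)=p\sum_e\E\,\delta_e(F_{<e})
\ge p\sum_e\bigl(\delta_e-8\rho^R-8p\Delta^{R+1}\bigr).
\]
Divide by $2|V|$ and use $|E|\le\Delta|V|/2$.
\end{proof}

\subsection{Putting it together}

We now sum the three difference inequalities.

\begin{lemma}
\label{lem:compare}
Let $G$ and $H$ follow the same template, with weights in $[0,1]$. Let $r\ge1$, $g\ge2$ and $\eta\in(0,1]$. Then
\[
\mu(G)+\frac{c}{2g}\,\gamma_g(G)\le\mu(H)+\frac{\Delta\eta}{2}+(\Delta+3)\bigl(2\rho^r+\beta_r(H)\bigr)
\]
holds with $c=0$. If the template is rich and $\eta\le\eta_g$, then it holds with $c=c_g$.
\end{lemma}

\begin{proof}
Fix $t>0$, $R\ge1$ and an integer $N>gt$, and set $p=t/N$. Let $G_0=G$, and obtain $G_{s+1}$ from $G_s$ by the random lift of Lemma~\ref{lem:drift}. Every $G_s$ follows the template. By Lemmas~\ref{lem:twist} and~\ref{lem:strict}, the sum of $\delta_e$ over the edges of $G_s$ is at least $c\,\gamma_g(G_s)$ times its number of nodes. By~\eqref{eq:dgamma}, we have $\E\gamma_g(G_s)\ge(1-gp)^s\gamma_g(G)$. Summing~\eqref{eq:dnu} over $s<N$ gives
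\[
\E\nu(G_N)\ge\nu(G)+\frac{c}{2g}\bigl(1-(1-gp)^N\bigr)\gamma_g(G)-t\Delta\bigl(2\rho^R+2p\Delta^{R+1}\bigr).
\]
Summing~\eqref{eq:dsigma}, and using that $\beta_r(G_s)$ is nonincreasing in $s$, gives
\[
\E\beta_r(G_N)\le\frac{\Delta^{r+2}}{t\,(1-p)^{2r+1}} .
\]
By Lemma~\ref{lem:same},
\[
\E\nu(G_N)\le\nu(H)+(\Delta+3)\bigl(2\rho^r+\beta_r(H)+\E\beta_r(G_N)\bigr).
\]
Combine these three bounds. Let $N\to\infty$, then $R\to\infty$, and then $t\to\infty$. We obtain
\[
\nu(G)+\frac{c}{2g}\,\gamma_g(G)\le\nu(H)+(\Delta+3)\bigl(2\rho^r+\beta_r(H)\bigr).
\]
Finally, $\E W(I)/|V|$ depends only on the template. So by~\eqref{eq:smooth}, the differences $\mu(G)-\mu(H)$ and $\nu(G)-\nu(H)$ are within $\Delta\eta/2$ of each other.
\end{proof}

\begin{theorem}
\label{thm:general}
Fix a template with value $\tau$ and arbitrary weight distributions of finite mean. Every locally tree-like sequence $H_n$ that follows the template satisfies
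\[
\lim_{n\to\infty}\mu(H_n)=\tau .
\]
Equivalently, the limit exists, and no design following the template exceeds it. If all weights lie in $[0,1]$ and $H$ has girth greater than $2r+2$, where $r\ge2$, then
\[
\tau-\mu(H)=O\bigl(\Delta^{3/2}\sqrt{(\log r)/r}\bigr).
\]
\end{theorem}

\begin{proof}
Suppose first that the weights lie in $[0,1]$. Apply Lemma~\ref{lem:compare} with $H=H_n$ and $c=0$. Let $n\to\infty$, then $r\to\infty$, and then $\eta\to0$. This gives $\mu(G)\le\liminf_n\mu(H_n)$ for every $G$ following the template. Since $\mu(H_n)\le\tau$, the limit equals $\tau$. Bounded weights reduce to this case by scaling.

In general, truncate the weights at $M$. The flow is $1$-Lipschitz in each weight. So for every design, truncation changes $\mu$ by at most $\max_v\E(W_v-M)^+$, which depends only on the template and tends to $0$ as $M\to\infty$.

For the rate, the girth assumption gives $\beta_r(H)=0$. Take $\eta^2=(\Delta+1)(\log r)/r$; if this exceeds $1$, the claim is trivial. Then $\rho^r\le\exp(-r\eta^2/(\Delta+1))=1/r$, and Lemma~\ref{lem:compare} gives the bound.
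\end{proof}

The lifts $G_N$ in the proof of Lemma~\ref{lem:compare} also show that every template has a locally tree-like sequence. We now return to the problem of Jordan and Graves.

\begin{theorem}
\label{thm:k}
Let $k\ge2$. Suppose that the demands are i.i.d.\ and the capacities are i.i.d., with finite means. Let $\tau_k$ be twice the value of the $k$-template.
\begin{enumerate}
\item For every $n$, every design $G$ with $n$ products, $n$ plants and maximum degree at most $k$ has $\OPT(G)\le n\tau_k$.
\item If $H_n$ is $k$-regular with $n$ products and has $o(n)$ cycles of each fixed length, then $\OPT(H_n)/n\to\tau_k$. For uniformly random $k$-regular designs, the convergence holds in probability.
\item Suppose that the capacities equal $1$ and that the support of the demand contains $[0,k]$. Then for every $g\ge2$ there is a $c>0$ such that every $k$-regular design with $n$ products satisfies
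\[
\OPT(G)\le n\tau_k-c\cdot\#\{\text{edges of $G$ on cycles of length at most $g$}\}.
\]
Hence a sequence of $k$-regular designs attains $\tau_k$ in the limit if and only if it is locally tree-like.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), add edges between nodes of degree less than $k$, allowing parallel edges, until $G$ is $k$-regular. This cannot decrease the flow, and the result follows the $k$-template. Part (2) is Theorem~\ref{thm:general}, together with the cycle counts recalled in Section~\ref{sec:prelim}.

For (3), no product can receive more than $k$ units, so truncating the demands at $k$ does not change the flow. Dividing all weights by $k$ then gives a rich template. Apply Lemma~\ref{lem:compare} with $c=c_g$ and a locally tree-like sequence $H_n$. Let $n\to\infty$, then $r\to\infty$, and then $\eta\to0$, noting that $c_g$ does not depend on $\eta$. In the scaled template this gives $\mu(G)+c_g\gamma_g(G)/(2g)\le\tau$. Multiplying by $2nk$ gives the claim.
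\end{proof}

For $k=2$, parts (1) and (2) recover the optimality of the long chain~\cite{SW12} in the limit. For $k\ge3$ and $n>k$, each product of the $k$-chain shares at least two plants with each of its two neighboring products, and every edge lies on a $4$-cycle. This gives the following.

\begin{corollary}
Let $k\ge3$, and let the capacities and demands be as in Theorem~\ref{thm:k}(3). There is an $\varepsilon>0$ such that, for all $n>k$, the $k$-chain has expected sales at most $(\tau_k-\varepsilon)n$.
\end{corollary}

Taking unit capacities and Poisson demands in Theorem~\ref{thm:k} gives a statement in the arrival model of~\cite{BKP18}.

\begin{corollary}
Consider type graphs with $n$ types, $n$ offline nodes and maximum degree at most $k$, in which each type arrives an independent Poisson number of times with a common mean. Random $k$-regular type graphs asymptotically maximize the expected size of a maximum matching.
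\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

We have shown that, once the degrees are prescribed, removing short cycles is the asymptotically best way to design a bipartite graph for independent random demands and capacities. For a broad class of demand distributions it is the only way. The optimal value is given as a limit. The proof of Lemma~\ref{lem:same} approximates it to any desired accuracy by a finite iteration on a tree.

Three questions remain. First, the upper bound $n\tau_k$ holds for every $n$, but we do not identify the best graph for a given finite $n$. Second, we prescribe the degrees. If only the number of edges is limited, the examples of~\cite{DGWZ16} show that regular designs need not be optimal. Theorem~\ref{thm:general} reduces that problem to a choice among locally tree-like designs, but does not solve it. Third, Step 3 of Lemma~\ref{lem:twist} uses independence, whereas the result of~\cite{SW12} for $k=2$ needs only exchangeable demand. It would be interesting to know which correlations can be allowed when $k\ge3$.

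\appendix

\section{Two Technical Lemmas}
\label{sec:tech}

Both lemmas follow from the fact that projected gradient descent on $\Phi_G$ is a monotone contraction.

\begin{lemma*}[Lemma~\ref{lem:local} restated]
Suppose that the nonnegative edge coefficients at each node sum to at most $\Delta$. The minimizer is unique and nondecreasing in $h$ and in any pinned values. With nothing pinned, $0\le x_v^*-x_v^{(r)}\le\rho^r$, where $x_v^{(r)}$ is determined by the nodes within distance $r-1$ of $v$, their values of $h$, and their incident edges.
\end{lemma*}

\begin{proof}
The function $\Phi_G$ is strictly convex, so the minimizer is unique. Let $\alpha=1/(\eta+\Delta/\eta)$, and define
\[
S(x)_v=x_v-\alpha\,\partial_v\Phi_G(x;h).
\]
Let $T(x)_v$ be the projection of $S(x)_v$ onto $[0,1]$ for each free coordinate $v$. By the first-order optimality conditions, the minimizer is the fixed point of $T$.

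The function $\psi'$ is nondecreasing and $(1/\eta)$-Lipschitz. Hence $\partial_v\Phi_G$ is nonincreasing in $h_v$ and in $x_u$ for $u\ne v$, and it is $(\eta+\Delta/\eta)$-Lipschitz in $x_v$. It follows that $S$ is nondecreasing in $x$ and in $h$. The edge terms depend only on differences, so for every real $z$,
\[
S(x+z\mathbf 1)=S(x)+(1-\alpha\eta)z\mathbf 1=S(x)+\rho z\mathbf 1 .
\]
These two facts imply that $S$ is $\rho$-Lipschitz in the maximum norm. Therefore $T$ is monotone and is a $\rho$-contraction.

The minimizer is thus the limit of the iterates $T^r(0)$, each of which is nondecreasing in $h$ and in the pinned values. This proves the first claim. For the second, take $x^{(r)}=T^r(0)$. Monotonicity gives $x^{(r)}\le x^*$, and contraction gives $x^*_v-x_v^{(r)}\le\rho^r$. Each application of $T$ at $v$ reads only $h_v$, the edges at $v$, and the current values at $v$ and its neighbors.
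\end{proof}

\begin{lemma*}[Lemma~\ref{lem:same} restated]
If $G$ and $H$ follow the same template, then
\[
|\nu(G)-\nu(H)|\le(\Delta+3)\bigl(2\rho^r+\beta_r(G)+\beta_r(H)\bigr).
\]
\end{lemma*}

\begin{proof}
Write $\Phi_G=\sum_v\phi_v$, where
\[
\phi_v(x)=\frac\eta2x_v^2-h_vx_v+\frac12\sum_{(i,j)\ni v}\psi(x_i-x_j).
\]
On $[0,1]^V$, the function $\phi_v$ takes values in $[-1,(\Delta+3)/2]$, an interval of length at most $\Delta+3$. It is $(\Delta+2)$-Lipschitz in the maximum norm. So $|\phi_v(x^*)-\phi_v(x^{(r)})|\le(\Delta+3)\rho^r$.

The quantity $\phi_v(x^{(r)})$ depends only on the edges with an endpoint within distance $r$ of $v$, and on the weights within that distance. If $v$ is $r$-good, these edges form a tree. This tree and the classes of its nodes are determined by the template and the class $c$ of $v$, and its weights are independent. Hence $\E\phi_v(x^{(r)})$ equals a number $\theta_{c,r}$ that depends only on the template, $c$, $r$ and $\eta$. If $v$ is not $r$-good, the two differ by at most $\Delta+3$. Averaging over $v$ gives
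\[
\Bigl|\nu(G)-\sum_c\pi_c\,\theta_{c,r}\Bigr|\le(\Delta+3)\bigl(\rho^r+\beta_r(G)\bigr).
\]
The same holds for $H$, and the triangle inequality completes the proof.
\end{proof}

\end{document}
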